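\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
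\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

\title{Equations defining graphs with a quadratic syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\subset\kk[x_1,\dots,x_n]$, $n\ge3$, be a height two perfect ideal that satisfies $G_n$ and is generated by $n+1$ forms of one degree. Kim and Mukundan found the bidegrees of the equations of the Rees algebra of $I$ when $n=3$, the characteristic is zero, and the presentation matrix is general with column degrees $(1,2,q)$. We treat column degrees $(1,\dots,1,2,q)$ for every $n$ and over every field. We construct the equations by an explicit recursion, and we replace the word ``general'' by a necessary and sufficient condition on the first $n-1$ columns. We also classify the column degrees for which all the complexes of Kim and Mukundan can be exact, and we answer their question on Serre's conditions in the negative.
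\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the graph of a rational map
$\phi=[f_0:\cdots:f_n]:\PP^{n-1}\dashrightarrow\PP^n$.
Here $\kk$ is a field, $n\ge3$, and the $f_j$ are forms of one degree in $R=\kk[x_1,\dots,x_n]$. Two problems guide us.

\begin{question}
\begin{enumerate}[(a)]
\item Which forms minimally generate the ideal of the closure of the graph of $\phi$?
\item How can their bidegrees, and the birationality of $\phi$ onto its image, be read from the syzygies of the $f_j$?
\end{enumerate}
\end{question}

These are problems about the Rees algebra $R[It]$ of $I=(f_0,\dots,f_n)$. Put $S=\kk[T_0,\dots,T_n]$ and $B=R\otimes_\kk S$, with $\deg x_a=(1,0)$ and $\deg T_j=(0,1)$. The ideal of the graph is the kernel $\cJ$ of the map $B\to R[It]$, $T_j\mapsto f_jt$.

We keep the setting of Kim and Mukundan \cite{KM}. An $(n+1)\times n$ matrix $\varphi$ over $R$ has \emph{type} $(d_1,\dots,d_n)$, where $1\le d_1\le\dots\le d_n$, if its $j$th column consists of forms of degree $d_j$. We call $\varphi$ \emph{admissible} if
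\[
\hgt I_j(\varphi)\ge n+2-j\qquad\text{for }2\le j\le n.
\]
Equivalently, $I=I_n(\varphi)$ is perfect of height two and satisfies $G_n$. The $f_j$ are the signed maximal minors of $\varphi$. We write $[\,l_1\cdots l_n]=[\,T_0\cdots T_n]\,\varphi$, so that $\Sym(I)=B/(l_1,\dots,l_n)$, and we put $\cA=\cJ\Sym(I)$. A single subscript on a bigraded module always refers to the degree in $x$.

For arbitrary $n$, the ideal $\cJ$ is known in type $(1,\dots,1)$ by Morey and Ulrich \cite{MU} and in type $(1,\dots,1,q)$ by Boswell and Mukundan \cite{BM}; see also \cite{CD1,HW} for $n=3$. In two variables, type $(2,q)$ is settled by \cite{Bu,CD2,KPU17}. Later work has weakened the condition $G_n$ for linear or almost linear matrices \cite{CPW,Ku}, and has extended Jouanolou duality beyond complete intersections \cite{CPU}. For two nonlinear columns in more than two variables, the best result we know is \cite[Theorem C]{KM}. It gives the bidegrees of the minimal generators of $\cJ$ for a general matrix of type $(1,2,q)$, $q\ge3$, in characteristic zero. Its proof shows that certain complexes built from Buchsbaum--Eisenbud multipliers, one for each component $\cA_i$, are exact in one example. We call them the \emph{multiplier complexes}. The open set on which they are exact is left undetermined in \cite{KM}, as is the case of more variables; see \cite[Question 31]{KM}.

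Our main theorem addresses both points. Let $\varphi$ have type $(1,\dots,1,2,q)$, and write $(l_1,\dots,l_{n-2})^t=Lx$ with $L$ an $(n-2)\times n$ matrix over $S$. For $j\ge1$ consider the closed sets
\begin{align*}
Y_j&=\{\p\in\Spec S: L\text{ has rank at most }n-2-j\text{ over }\kappa(\p)\},\\
Z_j&=\{\p\in\Spec S: V(l_1,\dots,l_{n-1})\subset\PP^{n-1}_{\kappa(\p)}\text{ has dimension at least }j\}.
\end{align*}
With the convention $\codim\emptyset=\infty$, the relevant condition is
\begin{equation}\tag{$C_q$}
\codim Z_j\ge j+2\quad\text{for }1\le j\le q-2,\qquad\text{and}\qquad\codim Y_{q-1}\ge q+1.
\end{equation}
It does not involve the entries of the last column.

\begin{thmA}[Theorem \ref{main}]
Let $\kk$ be any field, let $n,q\ge3$, and let $\varphi$ be admissible of type $(1,\dots,1,2,q)$. The minimal generators of $\cJ$ have the bidegrees below if and only if $(C_q)$ holds.
\begin{equation}\label{table}
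\def\arraystretch{1.3}
\begin{array}{c|c|c}
\text{generator}&\text{bidegree}&\text{number}\\ \hline
l_j\quad(1\le j\le n)&(d_j,\,1)&1\text{ for each }j\\
\Delta&(q,\,n)&1\\
l_ny^\alpha\quad(|\alpha|=i,\ 1\le i\le q-1)&(q-i,\,(2n-3)i+1)&\binom{n-1+i}{n-1}\\
\Res(l_1,\dots,l_n)&(0,\,(2n-3)q+2)&1
\end{array}
\end{equation}
In that case the $\binom{n+q-1}{n}+n+1$ listed elements generate $\cJ$, and $\phi$ is birational onto its image. If $\kk$ is infinite, a general matrix satisfies $(C_q)$.
\end{thmA}

Here $\Delta$ is a Sylvester determinant, $\Res$ is the resultant with respect to $x$, and the forms $l_ny^\alpha$ are obtained from $l_n$ by the recursion \eqref{recursion}. For $n=3$ and a general matrix in characteristic zero, the last two columns of \eqref{table} are \cite[Theorem C]{KM}. The case $q=2$ is included in Theorem \ref{main}.

The idea is that $l_1,\dots,l_{n-1}$ cut out two points over the generic point of $\PP^n$. One of them is $x$, and we use the coordinates $y_1,\dots,y_n$ of the other. Working modulo all but the last equation, and multiplying that equation by fractions of negative degree in $x$, is Madsen's approach in two variables \cite{Ma}, which builds on \cite{KPU11}. Exchanging the sheets of a double cover is likewise a familiar device in birational geometry; see for instance \cite{Ot}. What we add is a closed formula for $y$ in every dimension, and a determination of exactly when its monomials produce all the equations.

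There is also a sufficient condition of the same shape as admissibility.

\begin{thmB}[Theorem \ref{sufficient}]
Suppose that $\operatorname{char}\kk\ne2$ and that $\varphi$ is admissible of type $(1,\dots,1,2,q)$. Let $\varphi'$ consist of the first $n-1$ columns. If $\hgt I_j(\varphi')\ge n+2-j$ for $2\le j\le n-1$, then $(C_q)$ holds.
\end{thmB}

Thus for $n=3$ the conclusion of \cite[Theorem C]{KM} holds for every admissible matrix whose first two columns are independent at each point of $\PP^2$. Our third theorem finds the exact range of types for which the multiplier complexes give all the equations.

\begin{thmC}[Theorem \ref{classification}]
Let $\kk$ be infinite of characteristic different from $2$. Some admissible matrix of a given type has all its multiplier complexes exact if and only if the type is
\[
(1,\dots,1,q),\qquad(1,\dots,1,2,q),\qquad\text{or}\qquad(1,\dots,1,2,2,2).
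\]
For these types a general matrix has this property.
\end{thmC}

Theorem \ref{threequadrics} lists the bidegrees for the third family. Example \ref{counterexample} shows that a component of $\Sym(I)$ of rank $3$ can satisfy $(S_3)$ without its multiplier complex being exact, which answers \cite[Question 18]{KM}. We do not determine minimal generators when $(C_q)$ fails, or for types outside these three families.

Sections \ref{secPrel} and \ref{secSetup} collect background. Section \ref{secConj} constructs the equations of positive degree in $x$, and Section \ref{secImplicit} deals with the implicit equation. Theorems A and B are proved in Section \ref{secMain}, and Theorem C in Section \ref{secOther}.

\section{Preliminaries}\label{secPrel}

In this section modules are finitely generated graded $S$-modules. We write $K=\Quot(S)$ and $M^*=\Hom_S(M,S)$.

\subsection{Degrees of graded modules}
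Let $c(M)\in\mathbb Z$ be the first Chern class of the sheaf of $M$ on $\PP^n$. We use its standard properties.
\begin{enumerate}[(i)]
\item The function $c$ is additive on exact sequences, $c(S)=0$, and $c(M(b))=c(M)+b\rank M$.
\item If $M$ is torsion, then $c(M)=\sum\operatorname{length}(M_{(g)})\deg g$, summed over the height one primes $(g)$ in its support.
\item If $M$ has rank $r\ge1$ and is free in codimension one, for instance if it is torsion-free, then $(\wedge^rM)^{**}\cong S(c(M))$, $c(M^*)=-c(M)$, and $c(\wedge^{r-1}M)=(r-1)c(M)$.
\end{enumerate}

\begin{lemma}\label{hull}
Let $\psi:M\to N$ be homogeneous of degree zero, with $M$ torsion-free and $N$ reflexive. If $\psi\otimes K$ is bijective and $c(M)=c(N)$, then $\psi$ induces an isomorphism $M^{**}\cong N$. In particular, $\psi$ is onto if and only if $M$ is reflexive.
\end{lemma}

\begin{proof}
The map is injective, and its cokernel is a torsion module with $c=0$. By (ii), $\psi$ is bijective in codimension one. Hence the induced map of reflexive modules $M^{**}\to N$ is bijective.
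\end{proof}

\subsection{Serre's conditions}
A module $M$ satisfies $(S_m)$ if $\depth M_\p\ge\min\{m,\hgt\p\}$ for all primes $\p$. By the Auslander--Buchsbaum formula, this means that $\pd M_\p\le\hgt\p-m$ whenever $M_\p$ is not free. The conditions $(S_1)$ and $(S_2)$ say that $M$ is torsion-free and reflexive, respectively.

\begin{lemma}\label{square}
Let $\operatorname{char}\kk\ne2$ and $m\ge1$. Suppose that $2\pd M_\p\le\hgt\p-m$ whenever $M_\p$ is not free, and let $P_\bullet$ be the minimal free resolution of $M$. Then $\wedge^2M$ satisfies $(S_m)$, and its minimal free resolution is the antisymmetric summand of $P_\bullet\otimes P_\bullet$.
\end{lemma}

\begin{proof}
Suppose that $\p$ is a minimal prime of the support of $\Tor_{>0}(M,M)$. The tensor square of a minimal resolution of $M_\p$ has length at most $\hgt\p$, and its higher homology has finite length. The acyclicity lemma \cite{PS} says that such a complex of free modules is acyclic, a contradiction. So $P_\bullet\otimes P_\bullet$ resolves $M\otimes M$, and $\pd(M\otimes M)_\p\le2\pd M_\p$ for all $\p$. Therefore $M\otimes M$ satisfies $(S_m)$. Since $2$ is invertible, both statements pass to the antisymmetric summand.
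\end{proof}

\subsection{General matrices}
Let $\kk$ be infinite. A property holds for a \emph{general} matrix of a given type if it holds on a nonempty open subset of the affine space of such matrices. Put $V=R_{d_1}\oplus\dots\oplus R_{d_n}$. Giving $\varphi$ is the same as giving the linear map $\Spec S\to V$, $T\mapsto(l_1,\dots,l_n)$.

\begin{lemma}\label{general}
Let $C\subset V$ be a closed cone of codimension at least $m$. For a general matrix $\varphi$:
\begin{enumerate}[(a)]
\item $\varphi$ is admissible;
\item the preimage of $C$ in $\Spec S$ has codimension at least $\min\{m,n+1\}$;
\item $\Res(l_1,\dots,l_n)\in S$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluation at a point of $\PP^{n-1}$ maps the space of matrices linearly onto the space of scalar $(n+1)\times n$ matrices. There, rank less than $j$ is a condition of codimension $(n+2-j)(n+1-j)\ge n+2-j$. Counting dimensions on the incidence variety gives (a). Part (b) is the dimension of a general linear section. The resultant is an absolutely irreducible form on $V$ \cite{J91}, so (c) follows from Bertini's theorem.
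\end{proof}

\section{Defining ideals and duality}\label{secSetup}

From now on $\varphi$ is admissible. Put $\m=(x_1,\dots,x_n)$, $\delta=d_1+\dots+d_n-n$, and $M_i=\Sym(I)_i$. The following facts are known.

\begin{prop}\label{setup}
\begin{enumerate}[(a)]
\item The sequence $l_1,\dots,l_n$ is regular, and $\cA=H^0_\m(\Sym(I))$.
\item For $m\le n-1$, the ring $B/(l_1,\dots,l_m)$ is a domain.
\item One has $\cA_i=0$ for $i>\delta$, and $\cA_{\delta-i}\cong M_i^*(-n)$ as graded $S$-modules for $0\le i\le\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is \cite[Proposition 8]{KM}. Part (c) is Jouanolou duality; see \cite[Section 3.6]{J97}, \cite[Theorem 11]{KM} and \cite{CPU}. For (b), let $\varphi_m$ consist of the first $m$ columns. Laplace expansion gives $I_{j+n-m}(\varphi)\subset I_j(\varphi_m)$, so $\hgt I_j(\varphi_m)\ge m+2-j$ for $1\le j\le m$. By the theorem of Avramov \cite{Av} and Huneke \cite{Hu}, these inequalities imply that the symmetric algebra of the cokernel of $\varphi_m$ is a domain.
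\end{proof}

For $m\le n$ and $C=B/(l_1,\dots,l_m)$, the part of degree $i$ of the Koszul complex is a linear free resolution of $C_i$ over $S$. Its terms are recorded by the series $\prod_{j\le m}(1-wz^{d_j})/(1-z)^n$, where $w^b$ stands for $S(-b)$. Taking the value and the derivative at $w=1$ gives
\begin{equation}\label{series}
\sum_i(\rank C_i)z^i=H(z):=\frac{\prod_{j\le m}(1-z^{d_j})}{(1-z)^n},
\qquad
\sum_ic(C_i)z^i=H(z)\sum_{j\le m}\frac{z^{d_j}}{1-z^{d_j}}.
\end{equation}
We write $r_i=\rank M_i$ and $c_i=c(M_i)$.

\begin{remark}\label{ends}
The two extreme components of $\cA$ are cyclic.

Write $l_j=\sum_ag_{ja}x_a$ with bihomogeneous $g_{ja}$, and put $\Delta=\det(g_{ja})$. This element has bidegree $(\delta,n)$ and is killed by $\m$ in $\Sym(I)$. It is nonzero there, because it generates the socle of the Artinian complete intersection $\Sym(I)\otimes_SK$ \cite{Wi}. Hence it generates $\cA_\delta\cong S(-n)$.

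Since $r_\delta=1$, the prime ideal $\cA_0=\cJ\cap S$ is reflexive of rank one. So it is generated by one irreducible form $h$, the implicit equation. It contains $\Res(l_1,\dots,l_n)$, which is a nonzero form of degree $D=\sum_jd_1\cdots d_n/d_j$.
\end{remark}

We now recall the multiplier complexes of \cite[Theorem A]{KM}. Fix $0\le i\le\delta$, and let $(P_\bullet,\alpha_\bullet)$ be the above resolution of $M_i$. The first Buchsbaum--Eisenbud multiplier \cite{BE} is an element $\mathbf a\in\wedge^{\rank\alpha_1}P_0$ which spans the top exterior power of $(\operatorname{im}\alpha_1)\otimes K$. Its entries have degree
\[
\sum_{j\ge1}(-1)^{j-1}\rank\alpha_j=\sum_{j\ge1}(-1)^{j-1}j\rank P_j=c_i.
\]
The multiplier complex is $(\wedge^{r_i-1}P_0)(-c_i)\to P_0^*\to P_1^*$, where the first map is exterior multiplication by $\mathbf a$ and the second is $\alpha_1^*$. The first map induces
\[
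\partial_i:(\wedge^{r_i-1}M_i)(-c_i)\longrightarrow M_i^*,
\]
and $\partial_i\otimes K$ is bijective. The complex is exact precisely when $\partial_i$ is onto.

\begin{lemma}\label{multiplier}
\begin{enumerate}[(a)]
\item If $M_i$ and $\wedge^{r_i-1}M_i$ are torsion-free, then $\partial_i$ is onto if and only if $\wedge^{r_i-1}M_i$ is reflexive.
\item The map $\partial_\delta$ is onto if and only if $\deg h=D$, that is, if and only if the resultant generates $\cA_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), both the source and the target of $\partial_i$ have $c=-c_i$, so Lemma \ref{hull} applies.

For (b), take $m=n$ in \eqref{series}. The polynomial $H(z)$ is divisible by $1+z+\dots+z^{d_j-1}$, so its coefficients in any residue class modulo $d_j$ add up to $H(1)/d_j$. Therefore
\[
c_\delta=\sum_j\sum_{b\ge1}r_{\delta-bd_j}=\sum_j\bigl(H(1)/d_j-1\bigr)=D-n.
\]
Thus $\partial_\delta(-n)$ is a nonzero map $S(-D)\to\cA_0=hS$.
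\end{proof}

\section{The conjugate point and the equations it produces}\label{secConj}

In Sections \ref{secConj}--\ref{secMain} the type is $(1,\dots,1,2,q)$ with $q\ge2$, so $\delta=q$. We put
\[
Q=l_{n-1},\qquad F=l_n,\qquad A=B/(l_1,\dots,l_{n-1}),\qquad e=2n-3,
\]
and regard $Q$ and $F$ as forms in $x$ with coefficients in $S$. The ring $A$ is a domain containing $S$; let $\Omega$ be its field of fractions. For $i<q$ we have $M_i=A_i$. By \eqref{series} and Remark \ref{ends},
\begin{equation}\label{cA}
\rank A_i=2,\quad c(A_i)=ei-n+1\quad(i\ge1),\qquad D=eq+2.
\end{equation}

Let $W\subset K^n$ be the kernel of $L$. It has dimension two, and $A\otimes_SK=K[W]/(Q|_W)$. As this ring is a domain, the binary form $Q|_W$ is irreducible over $K$.

For $1\le a\le n$, define $p_a\in S^n$ as follows: its $b$th entry $p_{ab}$ is the determinant of the matrix obtained by appending the $a$th and then the $b$th unit row vector to $L$. The matrix $(p_{ab})$ is alternating and nonzero, its entries have degree $n-2$, and its rows lie in $W$. Hence $p_{ab}=w_aw'_b-w'_aw_b$ for some basis $w,w'$ of $W$. Let $\omega$ be the alternating form on $W$ with $\omega(w,w')=1$, extended to $W_\Omega=W\otimes_K\Omega$. Checking on this basis, we find
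\begin{equation}\label{omega}
\omega(v,p_a)=v_a,\qquad\omega(v,v')\,p_a=v_av'-v'_av\qquad(v,v'\in W_\Omega).
\end{equation}

The vector $x=(x_1,\dots,x_n)\in W_\Omega$ is nonzero and $Q(x)=0$. So there is a unique vector $y=(y_1,\dots,y_n)\in W_\Omega$ such that
\begin{equation}\label{defy}
Q(v)=\omega(x,v)\,\omega(y,v)\qquad\text{for all }v\in W_\Omega.
\end{equation}
It is nonzero, and we call it the \emph{conjugate point}. To compute it, choose a bilinear form $\beta$ on $S^n$, with coefficients linear in $T$, such that $\beta(v,v)=Q(v)$. We do not require $\beta$ to be symmetric, so this is possible in every characteristic. Put
\[
\theta_{ab}(v)=\beta(p_a,p_b)\,v-\beta(v,p_b)\,p_a-\beta(p_a,v)\,p_b.
\]
The entries of $\theta_{ab}(x)$ are forms of bidegree $(1,e)$.

\begin{lemma}\label{formula}
For all $a,b$, one has $x_ax_b\,y=\theta_{ab}(x)$ and $y_ay_b\,x=\theta_{ab}(y)$.
\end{lemma}

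\begin{proof}
Let $\beta_0(v,v')=\omega(x,v)\omega(y,v')$. By \eqref{defy}, the form $\beta-\beta_0$ is alternating on $W_\Omega$, so it is a multiple of $\omega$. The vector $\theta_{ab}(x)$ depends linearly on $\beta$. With $\omega$ in place of $\beta$ it equals $p_{ab}x-x_bp_a+x_ap_b$. This is zero, since $x_ap_b=\omega(x,p_a)p_b=x_bp_a-p_{ab}x$ by \eqref{omega}. With $\beta_0$ in place of $\beta$ it equals
\[
x_ay_b\,x-x_a\,\omega(y,x)\,p_b=x_ay_b\,x-x_a(y_bx-x_by)=x_ax_b\,y.
\]
The second identity follows because \eqref{defy} is symmetric in $x$ and $y$.
\end{proof}

In particular $y_j$ has bidegree $(-1,e)$, and $y_jA_i\subset A_{i-1}$ for $i\ge2$. Explicitly,
\begin{equation}\label{recursion}
\text{if}\quad G=\sum_{a,b}G_{ab}\,x_ax_b,\qquad\text{then}\quad y_jG=\sum_{a,b}G_{ab}\,\theta_{ab}(x)_j.
\end{equation}
Let $\alpha\in\mathbb N^n$ with $|\alpha|=i\le q-1$. Applying \eqref{recursion} $i$ times to $F$ gives a polynomial of bidegree $(q-i,\,ei+1)$ that represents $Fy^\alpha\in A_{q-i}$. The next theorem holds for every admissible matrix.

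\begin{theorem}\label{structure}
For $1\le i\le q-1$, the rule $G\mapsto F\cdot G(y)$ defines an injective homogeneous $S$-linear map
\[
\psi_i:A_i(-ei-1)\longrightarrow\cA_{q-i},
\]
and this map induces an isomorphism $A_i^{**}(-ei-1)\cong\cA_{q-i}$. Consequently, the elements $Fy^\alpha$ with $|\alpha|=i$ are linearly independent over $\kk$, and they generate $\cA_{q-i}$ over $S$ if and only if $A_i$ is reflexive.
\end{theorem}

\begin{proof}
Since $Ly=0$ and $Q(y)=0$, the substitution $G\mapsto G(y)$ is well defined on $A$. A form on $W$ over $K$ that vanishes at $y$ has a common zero with the irreducible form $Q|_W$, and is therefore divisible by it. As $A_i$ is torsion-free, the substitution is injective on $A_i$, for every $i$. Also $F\ne0$ in $A$. So $\psi_i$ is injective.

By \eqref{recursion}, the image of $\psi_i$ lies in $A_{q-i}=M_{q-i}$. Lemma \ref{formula} gives $\m^{2i}G(y)\subset A$, whence $\m^{2i}\psi_i(G)\subset FA$. Thus the image lies in $\cA_{q-i}$.

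The module $\cA_{q-i}\cong A_i^*(-n)$ is reflexive of rank two, so $\psi_i\otimes K$ is bijective. By \eqref{cA},
\begin{align*}
c\bigl(A_i(-ei-1)\bigr)&=(ei-n+1)-2(ei+1)=-ei-n-1,\\
c\bigl(A_i^*(-n)\bigr)&=-(ei-n+1)-2n=-ei-n-1.
\end{align*}
Now apply Lemma \ref{hull}. The linear independence holds because the part of $A_i$ of degree zero in $T$ is $R_i$.
\end{proof}

\begin{prop}\label{reflexive}
The following are equivalent: $(C_q)$ holds; $A_{q-1}$ is reflexive; all of $A_1,\dots,A_{q-1}$ are reflexive.
\end{prop}

\begin{proof}
Fix $\p\in\Spec S$ with residue field $\kappa$. Let $n-2-\gamma$ be the rank of $L$ over $\kappa$. Put $\eta=1$ if $Q\in(l_1,\dots,l_{n-2})\kappa[x]$, and $\eta=0$ otherwise. Then $\bar A=A\otimes_S\kappa$ has dimension $1+\gamma+\eta$. So $\p\in Y_j$ means $\gamma\ge j$, and $\p\in Z_j$ means $\gamma+\eta\ge j$.

The module $\Tor^S_\bullet(A,\kappa)$ is the Koszul homology of $l_1,\dots,l_{n-1}$ on $\kappa[x]$. An invertible homogeneous change of generators turns this sequence into a regular sequence together with $\gamma$ zeros of degree one and $\eta$ zeros of degree two. Hence
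\[
\Tor_j^S(A,\kappa)\cong\bar A\otimes_\kappa\wedge^j\bigl(\kappa(-1)^\gamma\oplus\kappa(-2)^\eta\bigr),
\]
with shifts in the degree in $x$. The ring $\bar A$ is nonzero in every nonnegative degree. It follows that for $j\ge1$,
\[
\{\p:\pd(A_i)_\p\ge j\}=\{\p:\Tor_j^S(A_i,\kappa(\p))\ne0\}=
\begin{cases}Z_j&\text{if }j<i,\\ Y_j&\text{if }j=i,\\ \emptyset&\text{if }j>i.\end{cases}
\]
The module $A_i$ is reflexive if and only if this set has codimension at least $j+2$ for every $j\ge1$. That is condition $(C_{i+1})$. Since $Y_j\subset Z_j$, condition $(C_q)$ implies $(C_{i+1})$ for $1\le i\le q-1$.
\end{proof}

\section{The degree of the implicit equation}\label{secImplicit}

Part (a) of the next proposition is a case of known degree formulas; compare \cite{BCJ} and \cite[Theorem B]{KM}. We give a short proof valid over any field. Part (b) is the reason why Theorem A needs no extra hypothesis on the last column.

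\begin{prop}\label{birational}
\begin{enumerate}[(a)]
\item The degree of $h$ divides $eq+2$. It equals $eq+2$ if and only if $\phi$ is birational onto its image.
\item If $q\ge3$ and $(C_q)$ holds, then $\phi$ is birational onto its image.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\mathcal F=\kk[f_0t,\dots,f_nt]\cong S/(h)$. The module $A_1/\cA_1$ is the $\mathcal F$-submodule of $R[It]$ generated by $x_1,\dots,x_n$. Let $m$ be its rank over $\mathcal F$. Then
\[
m\deg h=c(A_1)-c(\cA_1)=(n-2)+\bigl(e(q-1)+n+1\bigr)=eq+2.
\]
We have $m=1$ if and only if every $x_a/x_1$ lies in $\Quot(\mathcal F)\cap\Quot(R)=\kk(f_1/f_0,\dots,f_n/f_0)$. This is the birationality of $\phi$.

(b) By Theorem \ref{structure} and Proposition \ref{reflexive}, $\cA_1$ is generated in degree $e(q-1)+1$. It contains the nonzero element $x_1h$. Since $q\ge3$, we get $\deg h\ge e(q-1)+1>(eq+2)/2$, and (a) applies.
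\end{proof}

\begin{lemma}\label{norm}
If $\deg h=eq+2$, then $x_1h,\dots,x_nh$ lie in the image of $\psi_{q-1}$.
\end{lemma}

\begin{proof}
Put $\nu=F(x)F(y)\in\Omega$. It is nonzero, by the first paragraph of the proof of Theorem \ref{structure}, and it has bidegree $(0,eq+2)$. By \eqref{defy} it is, up to sign, the resultant of the binary forms $Q|_W$ and $F|_W$ in the basis $w,w'$. So $\nu\in K$.

Write $F=\sum F_{ab}x_ax_b$, and put $G_j=\sum F_{ab}\,\theta_{ab}(x)_j\in A_{q-1}$. The second identity of Lemma \ref{formula} gives $x_jF(y)=G_j(y)$. Therefore
\[
x_j\nu=\psi_{q-1}(G_j)\in\cA_1.
\]
In particular $\nu A_1\subset A_1$, so $\nu$ is integral over $S$ and belongs to $S$. The displayed formula now shows that $\nu\in\cA_0=hS$. Comparing degrees, $\nu$ is a nonzero scalar multiple of $h$.
\end{proof}

\section{The main result and applications}\label{secMain}

\begin{theorem}\label{main}
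Let $\kk$ be a field, $n\ge3$ and $q\ge2$. For an admissible matrix $\varphi$ of type $(1,\dots,1,2,q)$, the following are equivalent.
\begin{enumerate}[(1)]
\item Condition $(C_q)$ holds and, in case $q=2$, the map $\phi$ is birational onto its image.
\item The elements $l_1,\dots,l_n$, $\Delta$, $Fy^\alpha$ for $1\le|\alpha|\le q-1$, and $\Res(l_1,\dots,l_n)$ minimally generate $\cJ$.
\item The minimal generators of $\cJ$ have the bidegrees and multiplicities in \eqref{table}.
\item All the multiplier complexes are exact.
\end{enumerate}
These conditions imply that $\phi$ is birational onto its image and that $\cJ$ has $\binom{n+q-1}{n}+n+1$ minimal generators. If $\kk$ is infinite, they hold for a general matrix.
\end{theorem}

\begin{proof}
By Propositions \ref{reflexive} and \ref{birational}, statement (1) is equivalent to
\begin{equation}\tag{$*$}
A_1,\dots,A_{q-1}\text{ are reflexive and }\deg h=eq+2,
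\end{equation}
and it implies birationality.

$(1)\Leftrightarrow(4)$: The map $\partial_0$ is always onto. For $1\le i\le q-1$, the module $M_i=A_i$ is torsion-free of rank two. So Lemma \ref{multiplier} shows that (4) is equivalent to $(*)$.

$(1)\Rightarrow(2)$: By Remark \ref{ends} and Theorem \ref{structure}, the $S$-modules $\cA_q,\cA_{q-1},\dots,\cA_0$ are minimally generated by $\Delta$, by the elements $Fy^\alpha$, and by the resultant. In this order, their degrees in $T$ are
\[
n<e+1<2e+1<\dots<(q-1)e+1<qe+2,
\]
where the first inequality uses $n\ge3$. A generator of smaller degree in $x$ thus has larger degree in $T$, and no generator of $\cA$ is redundant. The $l_j$ form a regular sequence, and they are the only listed elements of degree one in $T$. So they are not redundant either. The total number is $n+2+\sum_{i=1}^{q-1}\binom{n-1+i}{n-1}=n+1+\binom{n+q-1}{n}$.

$(2)\Rightarrow(3)$ is immediate.

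$(3)\Rightarrow(1)$: The table gives $\deg h=eq+2$, so $\phi$ is birational onto its image. It also shows that $\cA_1$ is generated over $S$ by the $x_jh$ together with $\dim_\kk R_{q-1}$ elements of degree $e(q-1)+1$. The $x_jh$ have larger degree. Hence the part of $\cA_1$ of degree $e(q-1)+1$ has dimension at most $\dim_\kk R_{q-1}$, and it must equal $\psi_{q-1}(R_{q-1})$. Together with Lemma \ref{norm}, this shows that $\psi_{q-1}$ is onto. So $A_{q-1}$ is reflexive, and $(C_q)$ holds.

Finally, let $\kk$ be infinite. Stratify $V$ by the numbers $\gamma,\eta$ from the proof of Proposition \ref{reflexive}. The stratum $(\gamma,\eta)$ has codimension
\[
\gamma(\gamma+2)+\eta\tbinom{\gamma+3}{2}\ \ge\ 3(\gamma+\eta).
\]
By Lemma \ref{general}(b), a general matrix has $\codim Z_j\ge\min\{3j,n+1\}\ge j+2$ for $1\le j\le n-1$. For $j\ge n$ the set $Z_j$ is empty. So $(C_q)$ holds. By Lemma \ref{general}(c), we also have $\deg h=D=eq+2$.
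\end{proof}

The equivalence of (1) and (4) identifies the open set asked for in \cite[Question 31(1)]{KM}. In three variables it has a short description.

\begin{cor}\label{three}
Let $\varphi$ be admissible of type $(1,2,q)$. Let $\mathfrak b\subset S$ be generated by the six cubics that are the coefficients of $Q(L\times u)$ as a quadratic form in $u=(u_1,u_2,u_3)$, where $\times$ is the cross product. For $q=3$, table \eqref{table} holds if and only if $\hgt\mathfrak b\ge3$. For $q\ge4$, it holds if and only if $\hgt\mathfrak b\ge3$ and the four rows of $\varphi'$ are linearly independent over $\kk$.
\end{cor}

\begin{proof}
At a point where $L\ne0$, the vectors $L\times u$ fill the kernel of $L$. At a point where $L=0$, they vanish. Thus $Z_1=V(\mathfrak b)$. The set $Z_2$ is the linear space of all $T$ with $T\varphi'=0$. The sets $Z_j$ for $j\ge3$ and $Y_j$ for $j\ge2$ are empty.
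\end{proof}

\begin{theorem}\label{sufficient}
Let $\operatorname{char}\kk\ne2$, and suppose that $\hgt I_j(\varphi')\ge n+2-j$ for $2\le j\le n-1$. Then $\codim Z_j\ge j+2$ for all $j\ge1$. In particular $(C_q)$ holds.
\end{theorem}

\begin{proof}
We may assume that $\kk$ is algebraically closed. Let $X\subset\PP^{n-1}\times\PP^n$ be the integral complete intersection of dimension $n$ with coordinate ring $A$.

\emph{Step 1: divisors on $X$.}
The matrix $\varphi'$ has rank at least two at every point of $\PP^{n-1}$. For $j\le n-1$, the locus where it has rank $j-1$ has dimension at most $j-3$, and the fibers of $X$ over this locus have dimension $n+1-j$. So, outside a closed set of codimension at least two, $X$ is a $\PP^1$-bundle over an open subset of $\PP^{n-1}$ whose complement has codimension at least three. It follows that $X$ is normal and that its class group is freely generated by $\sigma=\cO_X(1,0)$ and $\tau=\cO_X(0,1)$. It also follows that $H^0(\cO_X(a,b))=0$ for $b<0$, that $H^0(\cO_X(a,0))=R_a$, and that nonproportional linear forms in $R$ define distinct prime divisors.

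Call a prime divisor \emph{contracted} if its image in $\PP^n$ has dimension at most $n-2$. If such a divisor has class $(a,b)$, then computing in $\PP^{n-1}\times\PP^n$ gives
\[
0=(a\sigma+b\tau)\,\tau^{n-1}(\sigma+\tau)^{n-2}(2\sigma+\tau)=ea+2b.
\]
Since $e$ is odd and $b\ge0$, every contracted divisor has class $(-2m,em)$ for some integer $m\ge1$.

\emph{Step 2: the conjugate point is linear in $x$.}
Suppose that $\codim Z_j\le j+1$ for some $j$, necessarily with $j\le n-1$. Then the preimage of $Z_j$ in $X$ has dimension at least $n-1$. The preimage of $Z_1$ is a proper closed subset of $X$, and its fibers have positive dimension. Hence there is a contracted prime divisor $E$ lying over $Z_1$. Let $z\in H^0(\cO_X(-2m,em))$ be its equation.

By Lemma \ref{formula}, the entries of $y$ are sections of $\cO_X(-1,e)$, and
\[
x_a^2\,y=Q(p_a)\,x-\bigl(Q(x+p_a)-Q(x)-Q(p_a)\bigr)p_a.
\]
At a point of $X$ over $Z_1$, either all the $p_a$ vanish, or $Q$ vanishes on the kernel of $L$, which contains $x$ and the $p_a$. So $y$ vanishes on $E$. The entries of $y/z$ are then sections of $\cO_X(2m-1,e-em)$, not all zero. This forces $m=1$ and $y=z\,Nx$ for an $n\times n$ matrix $N$ over $\kk$.

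\emph{Step 3: a contradiction.}
The entries of $LNx$ vanish in $A_1\otimes K$, which is the dual of $W$. Hence $NW\subset W$. The irreducible form $Q|_W$ has distinct roots, since the characteristic is not $2$. So $x$ and $y$ are independent, and $N|_W$ is not a scalar. Its eigenvalues lie in $\kk$. Subtracting one of them from $N$, we obtain a matrix $N'$ over $\kk$ such that $N'W$ is a one-dimensional subspace of $W$.

If $N'$ has rank one, then $N'W$ is spanned by a vector $v\in\kk^n$. The equation $Lv=0$ says that all the linear columns of $\varphi'$ vanish at $v$. Then $\varphi'(v)$ has rank at most one, which is excluded.

If $N'$ has rank at least two, choose two entries $u_1,u_2\in R_1$ of $N'x$ that are linearly independent over $\kk$. They are proportional over $K$ in $\Omega$, so $u_1/u_2=g_1/g_2$ for coprime forms $g_1,g_2\in S$ of the same degree $b$. Consider the divisor
\[
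E'=\dv(g_1)-\dv(u_1)=\dv(g_2)-\dv(u_2)
\]
on $X$. It is effective, because $\dv(u_1)$ and $\dv(u_2)$ are distinct prime divisors. Its support lies over $V(g_1,g_2)$, so all its components are contracted. By Step 1 the first coordinate of its class is even. But its class is $(-1,b)$, a contradiction.
\end{proof}

\begin{example}
Let $\operatorname{char}\kk=0$, and let $\varphi'$ have the columns $(x_1,x_2,x_3,0)^t$ and $(x_2^2,\,x_3^2,\,x_1^2,\,x_1x_2+x_2x_3+x_1x_3)^t$ used in \cite[Example 27]{KM}. The $2\times2$ minors of the first three rows vanish exactly at the points $(1:\zeta^3:\zeta)$ with $\zeta^7=1$. There the last entry equals $\zeta(1+\zeta^2+\zeta^3)\ne0$. By Theorem \ref{sufficient}, table \eqref{table} holds for \emph{every} third column of degree $q\ge3$ that makes $\varphi$ admissible.

In contrast, if the first column is $(x_1,x_2,0,0)^t$, then $Y_1=V(T_0,T_1)$ has codimension two. The table then fails for every admissible choice of the other two columns.
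\end{example}

\section{Other column degrees}\label{secOther}

In this section $\kk$ is infinite and $\operatorname{char}\kk\ne2$.

\begin{theorem}\label{threequadrics}
For a general matrix of type $(1,\dots,1,2,2,2)$, all the multiplier complexes are exact. Besides $l_1,\dots,l_n$, the minimal generators of $\cJ$ are as follows, except that the first one is omitted when $n=3$.
\[
\def\arraystretch{1.4}
\begin{array}{c|c|c|c|c}
\text{bidegree}&(3,\,n)&(2,\,2n-3)&(1,\,5n-9)&(0,\,8n-12)\\ \hline
\text{number}&1&\binom n2&\binom{n(n+1)/2}{2}&1
\end{array}
\]
\end{theorem}

For $n=3$ this can also be read off from Jouanolou duality and the Buchsbaum--Rim complex.

\begin{proof}
Here $\delta=3$ and $D=8n-12$. By \eqref{series}, $r_1=r_2=3$, $c_1=n-3$ and $c_2=4n-9$. The map $\partial_3$ is onto by Lemmas \ref{general}(c) and \ref{multiplier}(b).

Given $\p$ with residue field $\kappa$, let $n-3-\gamma$ be the dimension of the span of $l_1,\dots,l_{n-3}$ in $\kappa[x]$. The corresponding stratum of $V$ has codimension $\gamma(\gamma+3)$. If $\gamma=0$, then $M_1$ is free at $\p$. So is $M_2$, unless the three quadrics become dependent in the six-dimensional space of quadrics modulo the linear forms, which is a condition of codimension four. By Lemma \ref{general}(b), both modules are free at all primes of height less than four.

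The Koszul resolutions give $\pd M_1\le1$, $\pd M_2\le2$, and $\Tor_2(M_2,\kappa)\cong\wedge^2\kappa^\gamma$. Thus $\pd(M_2)_\p=2$ forces $\gamma\ge2$. In that case $n\ge5$ and $\hgt\p\ge\min\{10,n+1\}\ge6$. Hence $M_1$ and $M_2$ satisfy the hypothesis of Lemma \ref{square} with $m=2$. They are torsion-free and their exterior squares are reflexive, so $\partial_1$ and $\partial_2$ are onto by Lemma \ref{multiplier}(a).

We conclude that $\cA_{3-i}\cong(\wedge^2M_i)(-c_i-n)$ for $i=1,2$. With Remark \ref{ends}, this shows that the table lists the minimal generators of $\cA$ over $S$. Their degrees in $T$ satisfy $n\le2n-3<5n-9<8n-12$, with equality only for $n=3$. As in the proof of Theorem \ref{main}, they are minimal over $B$, except possibly $\Delta$ when $n=3$. In that case $\m$ does not kill the part of $\cA$ of bidegree $(2,3)$, because $\cA_2$ embeds in $\Sym(I)\otimes_SK$, whose socle lies in degree three. So $\Delta\in\m\cA_2$.
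\end{proof}

Question 31(2) of \cite{KM} asks for matrices of arbitrary type that play the role of the example in that paper. If this role is understood as the exactness of all multiplier complexes, the next theorem says for which types such matrices exist.

\begin{theorem}\label{classification}
For a type $(d_1,\dots,d_n)$ with $n\ge3$, the following are equivalent.
\begin{enumerate}[(1)]
\item All the multiplier complexes are exact for a general matrix.
\item They are all exact for some admissible matrix.
\item The type is $(1,\dots,1,q)$, $(1,\dots,1,2,q)$ or $(1,\dots,1,2,2,2)$, the last being $(2,2,2)$ when $n=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ follows from Lemma \ref{general}(a).

$(3)\Rightarrow(1)$: In type $(1,\dots,1,q)$ we have $\delta=q-1$. For $i\le\delta$, the module $M_i$ is a component of the domain $B/(l_1,\dots,l_{n-1})$, and it has rank one. So Lemma \ref{multiplier}(a) applies. The other two families are covered by Theorems \ref{main} and \ref{threequadrics}.

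$(2)\Rightarrow(3)$: Let $\varphi$ be admissible of a type not in the list. The image of $\partial_i$ lies in degrees at least $c_i$. It therefore suffices to find $i\le\delta$ and a nonzero element of $M_i^*$ of degree less than $c_i$.

\emph{Case 1: $d_1\ge2$.} Take $i=d_1$, noting that $\delta\ge3(d_1-1)\ge d_1$. Let $u$ be the number of columns of degree $d_1$, and let $b=\dim_\kk R_{d_1}$. Then $c_i=u$, and $M_i^*$ is the kernel of a map $S^b\to S(1)^u$. If $n\ge4$ or $d_1\ge3$, then $b>2n\ge u+n$. Otherwise $n=3$, $b=6$ and $u\le2$, so again $b>u+n$. In degree $u-1$ we get
\[
b\binom{u-1+n}{n}>(u+n)\binom{u-1+n}{n}=u\binom{u+n}{n}.
\]
So the kernel is nonzero in degree $u-1$.

\emph{Case 2: $d_1=1$.} Let $s\ge1$ and $u$ be the numbers of linear and of quadratic columns, and put $\rho=n-s$. As the type is not in the list, either $\rho=2$ and $u=0$, or $\rho=3$ and $u\le2$, or $\rho\ge4$. In each case $\binom\rho2>u$ and $\delta\ge2$. Take $i=2$. By \eqref{series}, $c_2=s(\rho+1)+u$.

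The ring $C=B/(l_1,\dots,l_s)$ is a domain, so multiplication by $x_n$ embeds $C_1$ in $C_2$. By \eqref{series}, the quotient $C_2/x_nC_1$ has rank $\binom\rho2$ and $c=s(\rho+1)-s=s\rho$. Let $U$ be its submodule generated by the $u$ quadrics. Then $U$ contains $S(-1)^{\rank U}$ with torsion quotient, so $c(U)\ge-u$. Dividing by $U$ and then by torsion, we obtain a torsion-free quotient $M'$ of $M_2$ with
\[
r:=\rank M'\ge\tbinom\rho2-u>0,\qquad c(M')\le s\rho+u<c_2.
\]
Choose elements $m_1,\dots,m_r\in M'$ of degree zero that form a basis over $K$. The rule $m\mapsto m\wedge m_2\wedge\dots\wedge m_r$ defines a nonzero map $M'\to(\wedge^rM')^{**}\cong S(c(M'))$. It gives a nonzero element of $M_2^*$ of degree $c(M')<c_2$.
\end{proof}

Question 18 of \cite{KM} asks whether the multiplier complex of $M_i$ is exact whenever $M_i$ satisfies $(S_{r_i})$. That paper proves this for $r_i\le2$. It fails for $r_i=3$.

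\begin{example}\label{counterexample}
Let $n=4$, let $\varphi$ be general of type $(1,2,2,3)$, and let $M=M_3$. Then $\delta=4$, the rank of $M$ is three, and its minimal resolution $P_\bullet$ is
\[
0\to S(-2)^2\to S(-1)^{19}\to S^{20}.
\]
The fiber of $M$ at $\p$ has dimension three unless one of the following happens over $\kappa(\p)$:
\begin{itemize}
\item $l_1=0$;
\item $l_1\ne0$, and $l_2,l_3$ have a common factor modulo $l_1$;
\item $l_1,l_2,l_3$ is a regular sequence, and $l_4\in(l_1,l_2,l_3)$.
\end{itemize}
Each condition has codimension four in $V$. For the second, pairs of ternary quadrics with a common factor form a set of dimension $8$ in a space of dimension $12$. For the third, the cubics modulo $(l_1,l_2,l_3)$ form a space of dimension four. By Lemma \ref{general}(b), $M$ is free at all primes of height less than four.

The last differential is given by the Koszul relations of $(l_1,l_2)$ and $(l_1,l_3)$. It drops rank only where $l_1=0$ and $l_2,l_3$ are dependent, a condition of codimension at least five. So $\pd M_\p=2$ only at the homogeneous maximal ideal of $S$, which has height five. Therefore $M$ satisfies $(S_3)$.

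Lemma \ref{square} applies with $m=1$. It shows that $\wedge^2M$ is torsion-free, and that its minimal resolution has the term $\wedge^2P_2\ne0$ in homological degree four. Hence $\wedge^2M$ has depth one and is not reflexive. By Lemma \ref{multiplier}(a), the multiplier complex of $M$ is not exact.
\end{example}

Two problems are left open by these results.

\begin{question}
\begin{enumerate}[(1)]
\item When $(C_q)$ fails, Theorem \ref{structure} reduces the components $\cA_1,\dots,\cA_{q-1}$ to the algebra $\bigoplus_iA_i^{**}$. When is this algebra finitely generated, and in which degrees?
\item What are the minimal generators of $\cJ$ for a general matrix of type $(1,3,q)$ or $(2,2,q)$ with $q\ge3$?
\end{enumerate}
\end{question}

\end{document}
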